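\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{Limit points of the modified Szpiro ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be one of the fifteen groups in Mazur's Torsion Theorem. Barrios found the sharp lower bound $l_T$ for the modified Szpiro ratio of elliptic curves over $\Q$ with torsion subgroup $T$, and conjectured that the $ABC$ Conjecture forces the set of limit points of these ratios to be $[l_T,6]$. We prove this conjecture, together with a converse for each $T$. With no hypothesis, we show that every point of $[l_T,6]$ is a limit point when $T$ is $C_1$, $C_2$, or $C_2\times C_2$, and that every point of $[l_T,16/3]$ is a limit point for all $T$.
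\end{abstract}

\maketitle

\section{Introduction}

Coprime positive integers with $a+b=c$ form an \textit{$ABC$ triple}, whose \textit{quality} is $\log c/\log\rad(abc)$. According to the $ABC$ Conjecture of Masser and Oesterl\'e, only finitely many triples have quality above any given number greater than $1$. Browkin, Filaseta, Greaves, and Schinzel \cite{BFGS} deduced from this conjecture that the limit points of the quality fill exactly the interval $[\frac13,1]$. Without the conjecture they obtained the subinterval $[\frac13,\frac{15}{16}]$, which Greaves and Nitaj \cite{GN} enlarged to $[\frac13,\frac{36}{37}]$.

This article concerns the same question for elliptic curves. Let $E/\Q$ have conductor $N_E$, and let $c_4,c_6$ be the invariants of a global minimal model. The \textit{naive height} and the \textit{modified Szpiro ratio} of $E$ are
\[
H(E)=\max\{|c_4|^3,c_6^2\}\qquad\text{and}\qquad\sigma_m(E)=\frac{\log H(E)}{\log N_E}.
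\]
The $ABC$ Conjecture holds if and only if $\limsup\sigma_m(E)\le6$ as $E$ runs over the $\Q$-isomorphism classes \cite{Oes}. For a group $T$ occurring in Mazur's Torsion Theorem \cite{Maz}, put
\[
R_T=\{\sigma_m(E)\mid E(\Q)_{\tors}\cong T\}.
\]
Barrios \cite[Theorem 1]{Bar} proved that $\sigma_m(E)>l_T$ whenever $T\hookrightarrow E(\Q)$, with $l_T$ as in Theorem~\ref{Thm2} below, and that $l_T$ is a limit of such ratios. This locates the smallest limit point of $R_T$. He conjectured \cite[Conjecture 3]{Bar} that, under the $ABC$ Conjecture, the full set of limit points is $[l_T,6]$.

Let $\cL_T\subseteq[l_T,\infty]$ be the set of limits of sequences $\sigma_m(E_n)$, where the $E_n/\Q$ are pairwise non-isomorphic and $E_n(\Q)_{\tors}\cong T$. This set is closed and contains every limit point of $R_T$. Conversely, $R_T$ is dense in any interval of positive length contained in $\cL_T$, so such an interval consists of limit points of $R_T$. Our first result settles the conjecture.

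\begin{mainthm}\label{Thm1}
Let $T$ be any one of the fifteen groups in Mazur's Torsion Theorem. Then $\cL_T=[l_T,6]$ if and only if the $ABC$ Conjecture holds. In particular, \cite[Conjecture 3]{Bar} is true.
\end{mainthm}

It remains meaningful to ask for the inclusion $[l_T,6]\subseteq\cL_T$ with no hypothesis. We prove it for three of the groups, and we reach at least $16/3$ for the others.

\begin{mainthm}\label{Thm2}
Unconditionally, $[l_T,r_T]\subseteq\cL_T$, where $l_T$ and $r_T$ are as follows.
\[
{\renewcommand{\arraystretch}{1.25}
\begin{array}{cccccccc}\hline
T&C_1&C_2&C_2\times C_2&C_3&C_4&C_5&C_6\\\hline
l_T&1&3/2&2&2&12/5&3&3\\
r_T&6&6&6&60/11&96/17&16/3&17/3\\\hline\hline
T&C_2\times C_4&C_7&C_8&C_2\times C_6&C_9&C_{10}&C_{12},\ C_2\times C_8\\\hline
l_T&3&4&4&4&9/2&9/2&24/5\\
r_T&96/17&16/3&96/17&17/3&60/11&45/8&96/17\\\hline
\end{array}}
\]
Moreover, for $T=C_1,C_2,C_2\times C_2$ the set $\cL_T$ is an interval.
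\end{mainthm}

The case $T=C_1$ gives the following.

\begin{maincor}
Unconditionally, the modified Szpiro ratios of elliptic curves over $\Q$ are dense in $[1,6]$.
\end{maincor}

For the twelve groups with $r_T<6$, we obtain the interval $(r_T,6]$ only under the $ABC$ Conjecture. We explain at the end of the article that an unconditional proof would also extend the result of \cite{GN} to all of $[\frac13,1]$. A recently announced proof of the $ABC$ Conjecture is still under examination (see \cite[\S1.6]{BS}), and we make no use of it.

Apart from \cite{Bar}, the closest earlier results are these. Extending a theorem of Masser \cite{Mas}, Barrios \cite{BarGood} showed that for each $T$ there are infinitely many curves with torsion subgroup $T$ and $\sigma_m>6$. Hence $\cL_T$ meets $[6,\infty]$. Chan \cite{Chan} proved that almost all curves with torsion subgroup $T$, ordered by height, have Szpiro ratio close to $l_T$. Barquero-Sanchez \cite[Theorem 1.3]{BS} counted unconditionally, for non-trivial $T$, the curves of conductor at most $X$ and height at most $X^{201l_T/200}$. Finally, the Frey curves of the triples in \cite{BFGS,GN} have full $2$-torsion, and their ratios are dense in $[2,\frac{216}{37}]$.

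In Section~\ref{sec:fam} we reduce the problem, for twelve of the groups, to prescribing the size of the radical of a value of a binary form. Section~\ref{sec:abc} does this under the $ABC$ Conjecture. As in \cite{BFGS}, we combine a polynomial substitution with a result on squarefree values, here Granville's \cite{Gra}. Section~\ref{sec:sieve} is unconditional. We force each irreducible factor of the form to be divisible by a high power of a fixed prime, and we sieve the cofactors over the resulting sparse lattice. Lattices of this kind and the $p$-adic Roth theorem are used by Bugeaud, Evertse, and Gy\H{o}ry \cite{BEG} to study $S$-parts of values of forms. Our sieve adapts ideas of Hooley \cite{Hoo} and Greaves \cite{Gre} to a lattice whose determinant is a power of the size of the region. Section~\ref{sec:twist} treats the other three groups by quadratic twists, and it compares different groups by isogenies. The theorems are proved in Section~\ref{sec:proofs}.

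\subsection{Notation and terminology}
Standard facts on elliptic curves can be found in \cite{Sil1,Sil2}. We write $C_n$ for the cyclic group of order $n$. The fifteen groups of Mazur's theorem are $C_n$ for $1\le n\le10$ or $n=12$, and $C_2\times C_{2n}$ for $1\le n\le4$. We call
\[
C_7,\quad C_9,\quad C_{10},\quad C_{12},\quad C_2\times C_6,\quad C_2\times C_8
\]
\textit{maximal}, since none of them embeds in another group on the list.

The Euclidean norm of $v\in\mathbb{R}^2$ is $\|v\|$. A vector $v=(a,b)\in\Z^2$ is \textit{primitive} if $\gcd(a,b)=1$. It is \textit{admissible} if it is primitive and $a\equiv13b\pmod{15}$. We say that a binary form $F\in\Z[a,b]$ \textit{attains} a real number $\rho$ if there are admissible vectors $v_n$ with
\[
\|v_n\|\to\infty\qquad\text{and}\qquad\frac{\log\rad F(v_n)}{\log\|v_n\|}\to\rho .
\]
The set of numbers attained by $F$ is closed.

A plane lattice $\Gamma$ has a \textit{reduced basis} $g_1,g_2$, whose lengths are the successive minima $\lambda_1\le\lambda_2$. We have $\lambda_1\lambda_2\asymp\det\Gamma$ and $\|mg_1+lg_2\|\asymp|m|\lambda_1+|l|\lambda_2$. A disc of radius $X$ contains $\pi X^2/\det\Gamma+O(1+X/\lambda_1)$ points of $\Gamma$. If $\Gamma\subseteq\Z^2$, then
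\begin{equation}\label{eq:prim}
\#\{v\in\Gamma\mid v\text{ primitive},\ \|v\|\le X\}\ll1+X^2/\det\Gamma .
\end{equation}
Indeed, if $\lambda_2>X$ these vectors lie on a line through the origin, and otherwise $\Gamma$ has $O(X^2/\det\Gamma)$ vectors of length at most $X$.

\section{The Conductor and Naive Height of \texorpdfstring{$E_T$}{ET}}\label{sec:fam}

In this section $T\ne C_1,C_2,C_2\times C_2$. For $T\ne C_3,C_4$, let $E_T(a,b)$ be the Weierstrass model in \cite[Table 1]{Bar}, which is a homogeneous form of the universal curve with torsion structure $T$. For $C_3$ and $C_4$ we use the following subfamilies of the families given there:
\begin{align*}
E_{C_3}(a,b)&:y^2+axy+b^3y=x^3,& c_4&=a(a^3-24b^3),&\Delta&=b^9(a^3-27b^3),\\
E_{C_4}(a,b)&:y^2+axy-ab^2y=x^3-b^2x^2,& c_4&=a^4+16a^2b^2+16b^4,&\Delta&=a^2b^8(a^2+16b^2).
\end{align*}
Let $F_T$ be the form in Table~\ref{ta:F}, where it is written as a product of irreducible factors, and let $k=\deg F_T$. For $T\ne C_3,C_4$ this is the form $\delta_T$ of \cite[Table 2]{Bar}. The last two columns of the table are used in Section~\ref{sec:proofs}.

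\begin{table}[ht]
\caption{The forms $F_T$}\label{ta:F}
\small\renewcommand{\arraystretch}{1.25}\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccccc}\hline
$T$&$F_T$&$k$&$s_T$&$\frac{6(k-2)}{k-2+s_T}$\\\hline
$C_3$&$b(a-3b)(a^2+3ab+9b^2)$&4&$1/4$&$16/3$\\
$C_4$&$ab(a^2+16b^2)$&4&$1/4$&$16/3$\\
$C_5$&$ab(a^2+11ab-b^2)$&4&$1/4$&$16/3$\\
$C_6$&$ab(a+b)(a+9b)$&4&$2/11$&$11/2$\\
$C_7$&$ab(a-b)(a^3+5a^2b-8ab^2+b^3)$&6&$1/2$&$16/3$\\
$C_8$&$ab(a-2b)(a-b)(a^2-8ab+8b^2)$&6&$2/7$&$28/5$\\
$C_9$&$ab(a-b)(a^2-ab+b^2)(a^3+3a^2b-6ab^2+b^3)$&8&$3/5$&$60/11$\\
$C_{10}$&$ab(a-2b)(a-b)(a^2+2ab-4b^2)(a^2-3ab+b^2)$&8&$2/5$&$45/8$\\
$C_{12}$&$ab(a-2b)(a-b)(a^2-6ab+6b^2)(a^2-2ab+2b^2)(a^2-3ab+3b^2)$&10&$1/2$&$96/17$\\
$C_2\times C_4$&$ab(a+4b)(a+8b)$&4&$2/11$&$11/2$\\
$C_2\times C_6$&$a(a-b)(3a-b)(5a-b)(9a-b)(3a+b)$&6&$4/17$&$17/3$\\
$C_2\times C_8$&$ab(a+2b)(a+4b)(a^2-8b^2)(a^2+8ab+8b^2)(a^2+4ab+8b^2)$&10&$1/2$&$96/17$\\\hline
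\end{tabular}
\end{table}

We need the following properties of these models. They follow from the formulas above for $C_3$ and $C_4$. For the other groups see \cite{BarMin}, whose Tables 4--6 list the invariants.
\begin{itemize}
\item The invariants $c_4,c_6$ of the model are coprime forms of degrees $2(k-2)$ and $3(k-2)$.
\item The discriminant is a non-zero integer times a product of positive powers of all the irreducible factors of $F_T$. The integer is $\pm1$ if $T$ is not maximal.
\item If $a,b\in\Z$ and $F_T(a,b)\neq0$, then $T\hookrightarrow E_T(a,b)(\Q)$.
\end{itemize}

\begin{lemma}\label{lem:fam}
Let $v$ be primitive with $F_T(v)\ne0$, and let $E=E_T(v)$. Then
\[
H(E)\asymp\|v\|^{6(k-2)}\qquad\text{and}\qquad N_E\asymp\rad F_T(v).
\]
If $v$ is admissible, then $E(\Q)_{\tors}\cong T$.
\end{lemma}

\begin{proof}
Since $c_4$ and $c_6$ are coprime forms, $\max\{|c_4(v)|^3,c_6(v)^2\}\asymp\|v\|^{6(k-2)}$, and $\gcd(c_4(v),c_6(v))$ divides a fixed non-zero integer $R$. Passing to a global minimal model therefore changes the invariants by bounded factors. This proves the first estimate. At primes not dividing $6R$ the model is minimal and semistable, and at the remaining primes the conductor exponent is at most $8$. This proves the second.

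Now let $v$ be admissible. We may assume that $T$ is not maximal. Note that $v$ is a unit multiple of $(1,1)$ modulo $3$ and of $(3,1)$ modulo $5$. Recall that $E(\Q)_{\tors}$ injects into $E(\F_p)$ at every odd prime $p$ of good reduction.

\textbf{Case 1.} Let $T=C_3,C_4,C_5,C_6$. Then $F_T(1,1)=-26,17,11,20$, respectively, so $E$ has good reduction at $3$. Hasse's bound $\#E(\F_3)\le7$ gives the claim when $\#T\ge4$. For $T=C_3$ the reduction is isomorphic to $y^2+xy+y=x^3$, which has three points over $\F_3$.

\textbf{Case 2.} Let $T=C_8,C_2\times C_4$. Then $F_T(3,1)=-42,231$, respectively, so $E$ has good reduction at $5$. The claim follows from $\#E(\F_5)\le10$.
\end{proof}

\begin{corollary}\label{cor:fam}
If $F_T$ attains $\rho>0$, then $6(k-2)/\rho\in\cL_T$.\qed
\end{corollary}

The number $6(k-2)/k$ equals $l_T$, except when $T=C_3,C_4$, where it equals $3$. The next lemma supplies the missing ranges.

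\begin{lemma}\label{lem:low}
If $T=C_3$ or $C_4$, then $[l_T,3]\subseteq\cL_T$.
\end{lemma}

\begin{proof}
Every group $T'$ on Mazur's list that properly contains $T$ has $l_{T'}\ge3$. By \cite[Theorem 1]{Bar}, a curve with $T\hookrightarrow E(\Q)$ and $\sigma_m(E)<3$ thus has torsion subgroup exactly $T$. So it suffices to approach each point of $(l_T,3)$ by ratios of curves with $T\hookrightarrow E(\Q)$ and $H(E)\to\infty$. Fix $\tau\in(0,1)$.

\textbf{Case 1.} Let $T=C_3$. For distinct primes $p,q\ge5$, the model $E:y^2+pq^2y=x^3$ is minimal, with $H(E)\asymp p^4q^8$ and $N_E\asymp p^2q^2$. If $p\to\infty$ and $\log q/\log p\to\tau$, then $\sigma_m(E)\to(2+4\tau)/(1+\tau)$. These limits fill $(2,3)$.

\textbf{Case 2.} Let $T=C_4$. Put $c=3^jp$, where $j\ge1$ and $p$ is a large prime. From the integers $b\in(c^2,2c^2]$, remove those divisible by $3$, $4$, or $p$, and those for which $\ell^2$ divides $b$ or $c^2+16b$ for some prime $\ell\ge5$. The number removed is at most
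\[
\Bigl(\frac13+\frac14+\frac1p+2\sum_{\ell\ge5}\frac1{\ell^2}\Bigr)c^2+O(c).
\]
The sum over $\ell$ is less than $1/10$, so some $b$ remains. It is coprime to $c$, and both $b$ and $c^2+16b$ are squarefree. On $E:y^2+cxy-bcy=x^3-bx^2$ the point $(0,0)$ has order $4$, and the integers $c_4=c^4+16bc^2+16b^2$ and $\Delta=b^4c^2(c^2+16b)$ are coprime. Hence $H(E)\asymp c^{12}$ and $N_E=3pb(c^2+16b)\asymp pc^4$. If $p\to\infty$ and $\log p/\log c\to\tau$, then $\sigma_m(E)\to12/(4+\tau)$. These limits fill $(12/5,3)$.
\end{proof}

\section{The Radical of \texorpdfstring{$F_T$}{FT} under the \texorpdfstring{$ABC$}{ABC} Conjecture}\label{sec:abc}

Granville \cite[Theorem 1]{Gra} derived the following statement from the $ABC$ Conjecture. If $f\in\Z[x]$ has no repeated root, then there is an integer $B\ge1$ such that $f(x)/B$ is a squarefree integer for a positive proportion of the positive integers $x$.

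\begin{proposition}\label{prop:abc}
If the $ABC$ Conjecture holds, then $F_T$ attains every $\rho\in[k-2,k]$.
\end{proposition}

\begin{proof}
The first two factors $L,L'$ of $F_T$ in Table~\ref{ta:F} are a basis for the integral linear forms. Thus $F_T=LL'\,G(L,L')$ for an integral form $G$, which is a constant multiple of $\prod_\xi(U-\xi V)$ with $\xi$ running over $k-2$ distinct non-zero complex numbers. Fix integers $1\le j\le n$ and set
\[
P(x)=\prod_{i=1}^{n-j}(1+15ix),\qquad Q(x)=\prod_{i=1}^{n-j}(1-15ix),\qquad\varphi(x)=\frac{x^jP(x)}{Q(x)} .
\]
The map $\varphi$ has finitely many critical values. We may therefore choose non-zero integers $\lambda\equiv L(13,1)$ and $\mu\equiv L'(13,1)\pmod{15}$ such that no $\xi\mu/\lambda$ is a critical value. Define $v(x)\in\Z[x]^2$ by
\[
L(v(x))=\lambda x^jP(x),\qquad L'(v(x))=\mu Q(x).
\]
Then $F_T(v(x))=x^{j-1}f(x)$, where $f=\lambda\mu\,xPQ\,G(\lambda x^jP,\mu Q)$. Each polynomial $\lambda x^jP-\xi\mu Q$ has degree $n$, and its roots are the $n$ distinct points of $\varphi^{-1}(\xi\mu/\lambda)$. These fibers are disjoint from one another and from the roots of $xPQ$. Hence $f$ has no repeated root, and
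\[
\deg f=1+2(n-j)+(k-2)n=kn-2j+1 .
\]
Granville's theorem, applied to $f(15x+1)$, gives infinitely many positive integers $x\equiv1\pmod{15}$ with $\rad f(x)\asymp x^{\deg f}$.

For these $x$ we have $v(x)\equiv(13,1)\pmod{15}$ and $\|v(x)\|\asymp x^n$. The two entries of $v(x)$ are coprime polynomials, so their values have bounded greatest common divisor. Dividing by it gives an admissible vector $v'$ with $\|v'\|\asymp x^n$ and $\rad F_T(v')\asymp x^{kn-2j+1}$. So $F_T$ attains $k-(2j-1)/n$. These numbers are dense in $[k-2,k]$.
\end{proof}

\section{A Squarefree Sieve on Sparse Lattices}\label{sec:sieve}

Let $F=F_1\cdots F_r$ be a product of pairwise non-proportional irreducible forms in $\Z[a,b]$, of degrees $d_1,\dots,d_r$, with $k=\deg F\ge3$. For primitive $v$ and $i\ne j$, the integer $\gcd(F_i(v),F_j(v))$ divides the resultant of $F_i$ and $F_j$, so it is bounded. Fix $s\in(0,2)$ such that
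\begin{equation}\label{eq:s}
k-2+s<\sum_{i=1}^r\min\{d_i,3s\}.
\end{equation}
Our aim is to show that $F$ attains $k-2+s$. Let $\tau\in(0,1)$ be the quotient of the left side of \eqref{eq:s} by the right side, and put $\theta_i=d_i-\tau\min\{d_i,3s\}$. Then
\begin{equation}\label{eq:theta}
0<\theta_i<d_i,\qquad d_i-\theta_i<3s,\qquad\sum_i\theta_i=2-s .
\end{equation}

A non-constant integer polynomial without repeated roots has a simple root modulo infinitely many primes. By Hensel's lemma we can therefore fix distinct primes $p_1,\dots,p_r>5$ and linear forms $L_i$ dividing $F_i$ in $\Z_{p_i}[a,b]$, where $L_i=a-\alpha_ib$ with $\alpha_i\in\Z_{p_i}$ algebraic, or $L_i=b$ if $F_i=\pm b$. We also fix a closed disc $\cD\subset\mathbb{R}^2$, of positive radius, on which $F$ has no zero.

Let $X$ be large, and let $M_i$ be the least power of $p_i$ with $M_i\ge X^{\theta_i}$. Set $M=15M_1\cdots M_r$ and
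\[
\Lambda=\{(a,b)\in\Z^2\mid a\equiv13b\bmod15,\ \ L_i(a,b)\equiv0\bmod M_i\text{ for all }i\}.
\]
The group $\Z^2/\Lambda$ is cyclic of order $M$. Let $\cA$ be the set of primitive vectors in $\Lambda\cap X\cD$, and put
\[
Z=X^2/M\asymp X^s .
\]
Every $v\in\cA$ is admissible and satisfies
\begin{equation}\label{eq:size}
\|v\|\asymp X,\qquad|F_i(v)|\asymp X^{d_i},\qquad M_i\mid F_i(v).
\end{equation}
Below, $\kappa>0$ is arbitrary. Implied constants may depend on $\kappa$ and on all the fixed data, but not on $X$.

\begin{lemma}\label{lem:count}
We have $\#\cA\gg Z$.
\end{lemma}

\begin{proof}
Let $\lambda_1\le\lambda_2$ be the successive minima of $\Lambda$. We first show that $\lambda_2\ll X^{1-\gamma}$ for some fixed $\gamma>0$. Write a shortest non-zero vector of $\Lambda$ as $gw$, with $g\ge1$ and $w$ primitive. Then $|gL_i(w)|_{p_i}\le M_i^{-1}$ for all $i$.

\textbf{Case 1.} Suppose that no $L_i(w)$ is zero. Ridout's $p$-adic form of Roth's theorem (\cite{Rid}; see also \cite[\S6.2]{BG}) states that, for such primitive $w$ and any $\epsilon>0$,
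\[
\prod_i|L_i(w)|_{p_i}\gg_\epsilon\|w\|^{-2-\epsilon}.
\]
The left side is at most $15g/M$. So $\lambda_1^{2+\epsilon}\ge g\|w\|^{2+\epsilon}\gg M$, and $\lambda_2\ll X^{(2-s)(1+\epsilon)/(2+\epsilon)}$. The exponent is less than $1$ if $\epsilon$ is small.

\textbf{Case 2.} Suppose that $L_j(w)=0$. Then $F_j$ is linear, $w$ is one of two fixed vectors, and $L_i(w)\ne0$ for $i\ne j$. Hence $g\gg M/M_j$ and $\lambda_2\ll M_j\ll X^{\theta_j}$. Here $\theta_j<d_j=1$.

Now let $d$ be squarefree and put $e_d=\gcd(d,15p_1\cdots p_r)$. Since $\Z^2/\Lambda$ is cyclic of order $M$, the lattice $\Lambda\cap d\Z^2$ has determinant $d^2M/e_d$ and is contained in $(d/e_d)\Lambda$. Its first minimum is thus $\gg d\lambda_1$. It misses $X\cD$ unless $d\ll X/\lambda_1$, and in that range it has
\[
\operatorname{area}(\cD)\,Z\,\frac{e_d}{d^2}+O\Bigl(\frac{X}{d\lambda_1}\Bigr)
\]
points in $X\cD$. As $X/\lambda_1\to\infty$, M\"obius inversion gives
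\[
\#\cA=\Bigl(\operatorname{area}(\cD)\prod_p\Bigl(1-\frac{e_p}{p^2}\Bigr)+o(1)\Bigr)Z+O\Bigl(\frac{X\log X}{\lambda_1}\Bigr).
\]
The product is a positive constant, and $X/\lambda_1\asymp Z\lambda_2/X\ll ZX^{-\gamma}$.
\end{proof}

For an integer $q\ge1$, let $\cA_i(q)$ be the set of $v\in\cA$ with $M_iq\mid F_i(v)$.

\begin{lemma}\label{lem:cover}
Uniformly in $q$, the set $\cA_i(q)$ is covered by $O(X^\kappa)$ sublattices of $\Z^2$ of determinant $\gg Mq$. Consequently, $\#\cA_i(q)\ll X^\kappa(1+Z/q)$.
\end{lemma}

\begin{proof}
We may assume that there is some $v\in\cA_i(q)$. Then $M_iq\ll X^k$. For $j\ne i$, the integer $\gcd(M_j,q)$ divides both $F_i(v)$ and $F_j(v)$, so it is bounded. Hence
\[
n=\operatorname{lcm}(M,M_iq)=\frac{Mq}{\gcd(M/M_i,q)}\gg Mq .
\]
The vector $v$ lies in $\Z v+n\Z^2$. This lattice has determinant $n$ and depends only on the class of $v$ in $\PP^1(\Z/n\Z)$, which is determined by the classes of $v$ modulo $M$ and modulo $M_iq$. The first of these is prescribed by the definition of $\Lambda$, and the second is a zero of $F_i$. Since $F_i$ has no repeated factor, Hensel's lemma bounds its number of projective zeros modulo any prime power by a constant $C$. So there are at most $C^{\omega(M_iq)}\ll X^\kappa$ possible classes, where $\omega$ counts distinct prime factors. The last assertion follows from \eqref{eq:prim}.
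\end{proof}

The next lemma is a standard application of the large sieve.

\begin{lemma}\label{lem:square}
Fix $A>0$. Let $h\in\Z[x]$ have no repeated root, degree between $1$ and $k$, and coefficients of absolute value at most $X^A$. If $1\le Y\le X^A$, then $h(m)$ is a square for $O(Y^{1/2}X^\kappa)$ integers $m$ with $|m|\le Y$, uniformly in $h$ and $Y$.
\end{lemma}

\begin{proof}
Only $O(\log X)$ primes divide the leading coefficient or the discriminant of $h$. For any other prime $p$ that is large in terms of $k$, Weil's bound for character sums shows that $h(m)$ is a quadratic non-residue for at least $p/3$ classes $m$ modulo $p$. We sieve out these classes for $p\le Q=Y^{1/2}X^{\kappa/2}$. There are $\gg Q/\log Q$ such primes, so by the large sieve \cite[Theorem 7.14]{IK} the number of $m$ that remain is $\ll(Y+Q^2)(\log Q)/Q\ll Y^{1/2}X^\kappa$.
\end{proof}

\begin{proposition}\label{prop:sieve}
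If $s\in(0,2)$ satisfies \eqref{eq:s}, then $F$ attains $k-2+s$.
\end{proposition}

\begin{proof}
For $v\in\cA$ write $F_i(v)=M_iu_iw_i^2$, with $u_i$ squarefree and $w_i\ge1$. Fix $\epsilon>0$ and an index $i$. We claim that $w_i>X^\epsilon$ for only $o(Z)$ vectors $v\in\cA$. By \eqref{eq:theta} we can choose $\eta\in(0,s/2)$ with $d_i-\theta_i\le3s-3\eta$. Put $W=ZX^{-\eta}$, so that $W^2\ge Z$ for large $X$, and take $\kappa<\min\{\epsilon,\eta/8\}$.

By Lemma~\ref{lem:cover}, the number of $v$ with $X^\epsilon<w_i\le W$ is
\[
\ll X^\kappa\sum_{X^\epsilon<w\le W}\Bigl(1+\frac Z{w^2}\Bigr)\ll X^\kappa(W+ZX^{-\epsilon})=o(Z).
\]

If instead $w_i>W$, then $|u_i|\ll X^{3s-3\eta}/W^2\ll W$. Fix a non-zero integer $u\ll W$, and let $\Gamma$ be one of the lattices that cover $\cA_i(|u|)$ in Lemma~\ref{lem:cover}. We count the $v\in\cA\cap\Gamma$ with $u_i=u$ and $w_i>W$. In terms of a reduced basis of $\Gamma$, we have $v=mg_1+lg_2$ with $|m|\le Y_1$ and $|l|\le Y_2$, where $Y_j=CX/\|g_j\|$ for a constant $C$. Thus
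\[
Y_2\le Y_1\qquad\text{and}\qquad Y_1Y_2\ll Z/|u| .
\]
At most two primitive vectors have $l=0$. For fixed $l$ with $1\le|l|\le Y_2$, consider
\[
h(x)=M_iu\,F_i(xg_1+lg_2).
\]
Its coefficients are $X^{O(1)}$ because $\|g_1\|,\|lg_2\|\ll X$. It has no repeated root because $g_1$ and $lg_2$ are linearly independent. For each vector being counted, $h(m)=(M_iuw_i)^2$. If $h$ is not constant, Lemma~\ref{lem:square} leaves $O(Y_1^{1/2}X^\kappa)$ values of $m$. If $h$ is constant, then all the vectors being counted with this $l$ have the same value $w$ of $w_i$. They lie in $\cA_i(w^2)$, which has $O(X^\kappa)$ elements since $w^2\ge Z$. The count for $u$ and $\Gamma$ is therefore
\[
\ll1+X^\kappa Y_2Y_1^{1/2}\le1+X^\kappa(Y_1Y_2)^{3/4}\ll X^\kappa(Z/|u|)^{3/4}.
\]
Summing over $\Gamma$ and $u$ gives $O(X^{2\kappa}Z^{3/4}W^{1/4})=O(ZX^{2\kappa-\eta/4})=o(Z)$. This proves the claim.

By the claim and Lemma~\ref{lem:count}, for every large $X$ there is a $v\in\cA$ with $w_i\le X^\epsilon$ for all $i$. The numbers $F_i(v)$ have bounded pairwise greatest common divisors, so \eqref{eq:theta} and \eqref{eq:size} give
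\[
X^{k-2+s-2r\epsilon}\ll\prod_i|u_i|\ll\rad F(v)\le\prod_i\frac{p_i|F_i(v)|}{M_i}\ll X^{k-2+s}.
\]
Since $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\section{Quadratic Twists and Isogenies}\label{sec:twist}

A quadratic twist by a prime of good reduction multiplies the height and the conductor by known factors. This lets us move the ratio towards $3$ without knowing the conductor of the original curve.

\begin{lemma}\label{lem:twist}
Let $T=C_1$, $C_2$, or $C_2\times C_2$. If $\sigma_0\in\cL_T$, where $\sigma_0=\infty$ is allowed, then $\cL_T$ contains every number between $3$ and $\sigma_0$.
\end{lemma}

\begin{proof}
Suppose $E(\Q)_{\tors}\cong T$. Let $p\ge11$ be a prime not dividing $N_E$, and let $E'$ be the twist of $E$ by $(-1)^{(p-1)/2}p$. The twisting character is unramified at every prime other than $p$, and $E'$ has Kodaira type $\mathrm{I}_0^*$ at $p$. Hence
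\begin{equation}\label{eq:twist}
H(E')=p^6H(E)\qquad\text{and}\qquad N_{E'}=p^2N_E .
\end{equation}
The points of $E'(\Q_p)$ with non-singular reduction form a pro-$p$ group, and the quotient by this subgroup is killed by $2$. By Mazur's theorem $E'(\Q)$ has no point of order $p$. So $E'(\Q)_{\tors}=E'(\Q)[2]\cong E(\Q)[2]\cong T$.

Now take a sequence $E_n$ with torsion subgroup $T$ such that $\sigma_m(E_n)\to\sigma_0$. Its terms are pairwise non-isomorphic, so $N_{E_n}\to\infty$ by Shafarevich's theorem. Let $\sigma$ lie strictly between $3$ and $\sigma_0$, and define $P_n$ by
\[
\log P_n=\frac{\sigma_m(E_n)-\sigma}{2\sigma-6}\,\log N_{E_n}.
\]
The fraction has a positive, possibly infinite, limit. Thus $P_n\to\infty$, and $N_{E_n}$ has $O(\log P_n)$ prime factors. For large $n$ there is then a prime $p\in[P_n,2P_n]$ not dividing $N_{E_n}$. By \eqref{eq:twist}, the corresponding twist satisfies
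\[
\log H(E_n')-\sigma\log N_{E_n'}=(2\sigma-6)(\log P_n-\log p)=O(1).
\]
Since $N_{E_n'}\to\infty$, we get $\sigma\in\cL_T$. The endpoints follow because $\cL_T$ is closed.
\end{proof}

\begin{lemma}\label{lem:isog}
The following inclusions hold.
\begin{enumerate}
\item $\cL_{C_9}\subseteq\cL_T$ for $T=C_1,C_3$.
\item $\cL_{C_2\times C_6}\subseteq\cL_{C_6}$.
\item $\cL_{C_2\times C_8}\subseteq\cL_T$ for $T=C_2,C_4,C_8,C_2\times C_2,C_2\times C_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cL_{T_0}\subseteq\cL_T$ be one of the stated inclusions. By the classification of Chiloyan and Lozano-Robledo \cite[Tables 1--4]{CLR}, every $E/\Q$ with torsion subgroup $T_0$ has a $\Q$-isogeny of bounded degree to a curve $E'$ with torsion subgroup $T$. The two curves have the same conductor. Their Faltings heights $h_F$ differ by at most half the logarithm of the degree \cite[Lemma 5]{Fal}. We also have $\log H(E)=12h_F(E)+O(\log\log H(E))$ for every $E/\Q$ by \cite[\S2]{SilH}. Therefore $\sigma_m(E')/\sigma_m(E)\to1$ as $N_E\to\infty$.
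\end{proof}

\section{Limit Points of the Modified Szpiro Ratio}\label{sec:proofs}

We begin with the unconditional result.

\begin{proof}[Proof of Theorem~\ref{Thm2}]
First let $T=C_1$, $C_2$, or $C_2\times C_2$. By \cite[Theorem 1]{Bar}, there are curves with $T\hookrightarrow E(\Q)$ whose ratios tend to $l_T$ from above. Every group $T'$ on Mazur's list that properly contains $T$ has $l_{T'}>l_T$, so these curves eventually have torsion subgroup $T$. Thus $l_T$ is the least element of $\cL_T$. By \cite{BarGood}, $\cL_T$ also meets $[6,\infty]$. Lemma~\ref{lem:twist} now shows that $\cL_T$ is an interval containing $[l_T,6]$.

Next let $T$ be one of the other twelve groups. Let $d_1,\dots,d_r\le3$ be the degrees of the irreducible factors of $F_T$, and put
\[
\psi(s)=\sum_i\min\{d_i,3s\}-(k-2+s).
\]
This function is concave, with $\psi(1)=1$ and $\psi(2)=0$. It also vanishes at the number $s_T<1$ in Table~\ref{ta:F}. Hence \eqref{eq:s} holds for all $s\in(s_T,2)$. Proposition~\ref{prop:sieve} and Corollary~\ref{cor:fam}, together with Lemma~\ref{lem:low} when $T=C_3,C_4$, give
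\[
\Bigl[\,l_T,\ \frac{6(k-2)}{k-2+s_T}\Bigr]\subseteq\cL_T .
\]
The right endpoint is in the last column of Table~\ref{ta:F}. It equals $r_T$ unless $T$ is $C_3$, $C_4$, $C_6$, $C_8$, or $C_2\times C_4$. For these groups we use Lemma~\ref{lem:isog}. It adds $[\frac92,\frac{60}{11}]$ for $C_3$, adds $[4,\frac{17}3]$ for $C_6$, and adds $[\frac{24}5,\frac{96}{17}]$ for the other three.
\end{proof}

The next two results are the two directions of Theorem~\ref{Thm1}.

\begin{theorem}
If the $ABC$ Conjecture holds, then $\cL_T=[l_T,6]$ for every $T$, and this interval is the set of limit points of $R_T$.
\end{theorem}

\begin{proof}
We have $\cL_T\subseteq[l_T,6]$ by \cite[Theorem 1]{Bar} and \cite{Oes}. For $T=C_1,C_2,C_2\times C_2$, the reverse inclusion is part of Theorem~\ref{Thm2}. For the other groups, Proposition~\ref{prop:abc} and Corollary~\ref{cor:fam} give $[6(k-2)/k,6]\subseteq\cL_T$. This is all of $[l_T,6]$ unless $T=C_3,C_4$, and then Lemma~\ref{lem:low} gives the rest. Since $\cL_T$ is an interval of positive length, it equals the set of limit points of $R_T$.
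\end{proof}

\begin{theorem}
If the $ABC$ Conjecture fails, then $\cL_T$ meets $(6,\infty]$ for every $T$.
\end{theorem}

\begin{proof}
By assumption there are $\delta\in(0,1)$ and infinitely many pairs of coprime positive integers $m,n$ such that
\[
\rad(mn(m+n))\le X^{1-\delta},\qquad\text{where }X=m+n .
\]
We may discard finitely many of these pairs. By Lemma~\ref{lem:isog}, it is enough to treat the maximal groups and $C_5$.

\textbf{Case 1.} Let $T$ be maximal. Then $F_T$ has three linear factors. Choose independent integral linear forms $a(m,n),b(m,n)$ that turn these factors into multiples of $m$, $n$, and $m+n$. Dividing $(a,b)$ by its greatest common divisor, which is bounded, we obtain a primitive $v$ with $\|v\|\asymp X$ and $\rad F_T(v)\ll X^{1-\delta}X^{k-3}$. The curve $E_T(v)$ has torsion subgroup $T$ by maximality. By Lemma~\ref{lem:fam}, $\cL_T$ has an element that is at least $6(k-2)/(k-2-\delta)$.

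\textbf{Case 2.} Let $T=C_5$. Here $F_T$ has only two linear factors, so we pass to a cover. Define integral quartic forms $U,V$ by $U+iV=(m+in)^4$, so that $V=4mn(m+n)(m-n)$. Put
\[
a=U^2+V^2=(m^2+n^2)^4,\qquad b=V(11V-2U).
\]
These are coprime forms of degree $8$ in $m,n$, and
\[
a^2+11ab-b^2=(U^2-11UV-V^2)^2 .
\]
Dividing $(a,b)$ by its bounded greatest common divisor gives a primitive $v$ with $\|v\|\asymp X^8$. Every prime factor of $F_T(v)$ divides
\[
2mn(m+n)\cdot(m-n)(m^2+n^2)(11V-2U)(U^2-11UV-V^2),
\]
so $\rad F_T(v)\ll X^{1-\delta}X^{15}$. By Lemma~\ref{lem:fam}, $\liminf\sigma_m(E_T(v))\ge96/(16-\delta)>6$.

It remains to show that the torsion subgroup is $C_{10}$ for only finitely many values of $m/n$. The $2$-division cubic of $E_{C_5}(t,1)$ is irreducible over $\Q(t)$, because $E_{C_5}(13,1)$ has no rational point of order $2$ by Lemma~\ref{lem:fam}. Put $t=a/b$ and regard $z=m/n$ as a variable. The cubic stays irreducible over $\Q(z)$, since $[\Q(z):\Q(t)]=8$ is prime to $3$. Its discriminant is a constant multiple of $t^5(t^2+11t-1)$. The map $z\mapsto V/U$ has degree $4$ and is branched only over $\pm i$, so $t$ has eight simple poles on the $z$-line. The discriminant has odd order at each of them.

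The Galois group of the cubic over $\overline{\Q}(z)$ therefore contains a transposition. It is normal in a transitive subgroup of $S_3$, so it is $S_3$. Thus the cubic defines a geometrically irreducible triple cover of the $z$-line with at least eight branch points. By the Riemann--Hurwitz formula its genus is at least $2$, and by Faltings's theorem \cite{Fal} it has finitely many rational points.
\end{proof}

We close by indicating what it would take to have $r_T=6$ throughout Theorem~\ref{Thm2}. Every curve with torsion subgroup $T=C_2\times C_4$ is isomorphic to some $E=E_T(a,b)$ with $(a,b)$ primitive \cite[Proposition 4.3]{BarMin}. After removing a bounded common factor and rearranging, the identity
\[
a(a+8b)+(4b)^2=(a+4b)^2
\]
becomes an $ABC$ triple. By Lemma~\ref{lem:fam} its quality is $(\frac16+o(1))\sigma_m(E)$. So the inclusion $[3,6]\subseteq\cL_{C_2\times C_4}$ implies that every point of $[\frac12,1]$ is a limit point of the quality. Combined with \cite{BFGS}, it would give all of $[\frac13,1]$, for which we know of no unconditional proof.

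\end{document}
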